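\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{url,xspace,smfthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\title[Counting multiplicities on the affine cone]{Counting multiplicities on the affine cone: a short proof of Liu's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Comptage des multiplicit\'es sur le c\^one affine}

\begin{document}
\raggedbottom
\def\smfbyname{}

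\begin{abstract}
Liu recently found the optimal upper bound for the sum of $\mu(\mu-1)^t$ over the rational points of a pure-dimensional projective variety over a finite field, where $\mu$ denotes the multiplicity. We give a short proof of this theorem. It takes place on the affine cone, and consists in estimating the multiplicity of one zero-dimensional ideal in two ways.
\end{abstract}
\begin{altabstract}
Liu a r\'ecemment obtenu la majoration optimale de la somme des $\mu(\mu-1)^t$ sur les points rationnels d'une vari\'et\'e projective \'equidimensionnelle sur un corps fini, o\`u $\mu$ d\'esigne la multiplicit\'e. Nous en donnons une preuve courte, qui consiste \`a estimer de deux mani\`eres la multiplicit\'e d'un seul id\'eal de dimension z\'ero sur le c\^one affine.
\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Multiplicities of rational points}
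A projective variety of small degree cannot have many points of large multiplicity. Over a finite field, this can be made precise by a weighted count of rational points. Let $X\subset\Pj^n_{\F_q}$ be a closed subscheme of pure dimension $d$ and degree $\delta$, and write $\mu_x(X)$ for the Hilbert--Samuel multiplicity of $\Ocal_{X,x}$. For $t\geqslant1$, put
\[
 S_t(X;q)=\sum_{x\in X(\F_q)}\mu_x(X)\bigl(\mu_x(X)-1\bigr)^t .
\]
Only the nonsmooth locus $\Sing(X)$ contributes to this sum. The problem is to bound it in terms of $\delta$, $q$ and $\dim\Sing(X)$. We write $\pi_j(q)=1+q+\cdots+q^j$, and give the empty set dimension $-1$.

\subsection{Earlier bounds}
The model is the inequality $\sum_x\mu_x(\mu_x-1)\leqslant\delta(\delta-1)$ for a reduced plane curve, which comes from intersecting the curve with a polar (see \cite[Exercise~5-22]{FultonCurves}). In characteristic zero, Laumon's formula for the degree of the dual variety \cite{Laumon} yields an analogue for hypersurfaces with isolated singularities. For a reduced hypersurface over $\F_q$ with singular locus of dimension $s$, Liu proved
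\[
 S_{n-s-1}(X;q)\ll_n\delta^{n-s}\max\{\delta-1,q\}^s,
\]
and conjectured that $S_{d-s}(X;q)\ll_n\delta^{d-s+1}q^s$ in every codimension \cite[Theorem~5.1 and Conjecture~5.13]{Liu2022}. Wen and Liu studied hypersurfaces over number fields by the same method \cite{WenLiu}.

\subsubsection{}
The conjecture was settled in an optimal form in \cite{Liu2026}, and we know of no other proof. That proof has three parts. First, Koll\'ar's local results on Chow equations \cite[\S4]{Kollar} are transferred to projective space and used to build a linear system of polars. Next, $X$ is cut by $t$ of these polars, and the degree and local multiplicities of the intersection cycle are followed through each cut. Finally, the rational points of the last cycle are counted with multiplicities, by one induction in affine space and another in projective space.

\subsection{Main results}
We give a simpler proof of the main theorem of \cite{Liu2026}, in its full generality.

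\begin{theo}[Liu {\cite[Theorem~1.1]{Liu2026}}]\label{thm:main}
Let $1\leqslant t\leqslant d$ be integers. If a nonempty reduced closed subscheme $X$ of $\Pj^n_{\F_q}$ has pure dimension $d$, has degree $\delta$, and satisfies $\dim\Sing(X)\leqslant d-t$, then
\[
 S_t(X;q)\leqslant\delta(\delta-1)^t\pi_{d-t}(q).
\]
\end{theo}

Equality holds for suitable cones over smooth varieties \cite[\S6]{Liu2026}. We deduce Theorem~\ref{thm:main} from an affine statement in which the finite field plays no role. By a \emph{cone} we mean a closed subscheme of $\A^{n+1}$ defined by a homogeneous ideal.

\begin{theo}\label{thm:cone}
Let $k$ be an algebraically closed field and let $1\leqslant t\leqslant D$. Let $V\subset\A^{n+1}_k$ be a cone of pure dimension $D$ and degree $\delta$ with $\dim\Sing(V)\leqslant D-t$. For every subset $E\subset k$ with $N\geqslant1$ elements,
\begin{equation}\label{eq:cone}
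 \sum_{v\in V\cap E^{n+1}}\mu_v(V)\bigl(\mu_v(V)-1\bigr)^t
 \leqslant\delta(\delta-1)^tN^{D-t}.
\end{equation}
\end{theo}

\subsection{Method of proof}
Take $E=\F_q$, and let $V$ be the cone over $X$. Its vertex has multiplicity exactly $\delta$, and each rational point of $X$ appears $q-1$ times. So \eqref{eq:cone} reads
\[
 \delta(\delta-1)^t+(q-1)S_t(X;q)\leqslant\delta(\delta-1)^tq^{d-t+1},
\]
which is Theorem~\ref{thm:main}. Nothing is lost in passing to the cone, and no hyperplane at infinity has to be treated.

On the cone, the condition of being rational is given by the polynomials $T_i^q-T_i$, and these can be handled together with the polars. We form one ideal from $t$ polars and $D-t$ linear combinations of the $T_i^q-T_i$. Its multiplicity at a rational point is at least $\mu(\mu-1)^t$. Its total multiplicity is at most $\delta(\delta-1)^tq^{D-t}$, by a count of dimensions (Lemma~\ref{lem:degree}). This comparison replaces the second and third parts of the earlier proof, and no intersection cycles are needed.

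The polars come from a single formula for the order of vanishing of the equation of a projection (Lemma~\ref{lem:equation}). Reading it at the vertex, at an arbitrary point and at a smooth point gives the three properties we need. This replaces the appeal to Koll\'ar's results. Apart from the basics of dimension and multiplicity, we quote only two textbook formulas, stated in \S\ref{subsec:formulas}. No result of \cite{Liu2022} or \cite{Liu2026} is used.

\subsubsection{}
Several ideas are borrowed. Using derivatives of the equations of projections for this problem is Liu's idea, and Proposition~\ref{prop:polar} is the affine form of the properties of the derivative system in \cite[\S5]{Liu2026}. The equations themselves go back to Cayley; see \cite[Definition~4.1 and Example~4.6]{Kollar}. Lemma~\ref{lem:equation} is a case of the classical projection formula for multiplicities (compare \cite[\S4.3]{FultonIT}), and Lemma~\ref{lem:degree} is a form of B\'ezout's inequality. Cutting by the $T_i^q-T_i$ is a standard way to bound the number of rational points \cite[Lemma~2.1]{CafureMatera}, and \eqref{eq:cone} is in the spirit of the Schwartz--Zippel lemma with multiplicities \cite[\S2.4]{DKSS}. The affine cone is used for an unweighted count in \cite[\S3]{WenLiu}. Our contribution is to reduce the whole weighted count to one ideal on the cone.

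\section{Local algebra and degrees on a cone}\label{sec:algebra}

Until \S\ref{subsec:main}, the field $k$ is algebraically closed, and $V=\Spec A$ is a cone of pure dimension $D\geqslant1$, where $A$ is a graded quotient of $k[T_0,\ldots,T_n]$. Points of $V$ are closed points, viewed as vectors in $k^{n+1}$, and $\m_v\subset A$ is the maximal ideal of $v$. Let $A_{\leqslant j}$ be the image in $A$ of the polynomials of degree at most $j$. The degree $\delta$ of $V$ is defined by
\begin{equation}\label{eq:degree}
 \dim_kA_{\leqslant j}=\delta\,\frac{j^D}{D!}+O(j^{D-1}).
\end{equation}

\subsection{Local multiplicities}\label{subsec:formulas}
Let $(B,\n)$ be a Noetherian local ring, $J$ an $\n$-primary ideal, and $M$ a finite $B$-module of dimension $D$. The Hilbert--Samuel multiplicity is the positive integer
\[
 e(J;M)=\lim_{j\to\infty}\frac{D!}{j^D}\length(M/J^jM).
\]
We quote two formulas. The first is the associativity formula \cite[Theorem~14.7]{Matsumura}, applied over $B/\Ann M$:
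\begin{equation}\label{eq:assoc}
 e(\n;M)=\sum_{\p}\length_{B_\p}(M_\p)\,e(\n;B/\p).
\end{equation}
Here $\p$ runs over the primes in the support of $M$ with $\dim B/\p=D$. The second concerns a system of parameters $f_1,\ldots,f_D$ of $B$. For all positive integers $a_1,\ldots,a_D$,
\begin{equation}\label{eq:powers}
 e\bigl((f_1^{a_1},\ldots,f_D^{a_D});B\bigr)
 =a_1\cdots a_D\;e\bigl((f_1,\ldots,f_D);B\bigr).
\end{equation}
This is immediate from Lech's lemma \cite[Theorem~14.12]{Matsumura}, which says that $\length\bigl(B/(f_1^{j_1},\ldots,f_D^{j_D})\bigr)/(j_1\cdots j_D)$ tends to $e((f_1,\ldots,f_D);B)$ as $\min_i j_i\to\infty$.

\subsubsection{}
Let $I\subset A$ be an ideal whose zero set $Z(I)\subset V$ is finite. For $v\in Z(I)$, put $e_v(I)=e(I\Ocal_{V,v};\Ocal_{V,v})$. We abbreviate $\mu_v(V)=e_v(\m_v)$ to $\mu_v$; it equals $1$ at smooth points. If $I\subset\m_v^a$ with $a\geqslant1$, then $I^j\subset\m_v^{aj}$, so that
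\begin{equation}\label{eq:lower}
 e_v(I)\geqslant a^D\mu_v .
\end{equation}
Since the Artinian ring $A/I^j$ is the product of its localizations, we also have
\begin{equation}\label{eq:total}
 \sum_{v\in Z(I)}e_v(I)=\lim_{j\to\infty}\frac{D!}{j^D}\dim_kA/I^j .
\end{equation}

\subsection{The total multiplicity of an ideal}
The degree of $V$ bounds the sum \eqref{eq:total} as follows.

\begin{lemm}\label{lem:degree}
If $Z(I)$ is finite and $I$ is generated by elements of $A_{\leqslant b}$, where $b\geqslant1$, then
\[
 \sum_{v\in Z(I)}e_v(I)\leqslant\delta b^D .
\]
\end{lemm}

\begin{proof}
As $A/I$ has finite dimension, $A=A_{\leqslant c}+I$ for some $c$. We claim that $A=A_{\leqslant c+jb}+I^{j+1}$ for all $j\geqslant0$. Indeed, multiplying this equality by the generators of $I$ gives $I\subset A_{\leqslant c+(j+1)b}+I^{j+2}$, and adding $A_{\leqslant c}$ gives the equality for $j+1$. Thus $\dim_kA/I^{j+1}\leqslant\dim_kA_{\leqslant c+jb}$, and we conclude by \eqref{eq:degree} and \eqref{eq:total}.
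\end{proof}

\subsection{General members of a linear system}
We shall use the following familiar observation twice.

\begin{lemm}\label{lem:avoid}
Let $Z\subset k^{n+1}$ be a closed set of dimension at most $m$, where $m\geqslant1$. Let $L$ be a vector space of regular functions on $Z$ whose common zero set has dimension less than $m$. Then some $f\in L$ has a zero set of dimension less than $m$.
\end{lemm}

\begin{proof}
For each $m$-dimensional component of $Z$, the members of $L$ vanishing on it form a proper subspace. As $k$ is infinite, these finitely many subspaces do not cover $L$. Take $f$ outside all of them.
\end{proof}

\section{Finite projections and polars}\label{sec:polar}

We now construct functions of degree at most $\delta-1$ which vanish to order at least $\mu_v-1$ at every point $v$, but do not vanish at a given smooth point. On a hypersurface these would be partial derivatives of the equation, so we project $V$ to a hypersurface. Recall that linear forms with no common zero on $V$ other than the origin define a finite morphism on $V$, by the graded Nakayama lemma.

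\subsection{The equation of a projection}
Let $S=k[Y_0,\ldots,Y_D]$. For $w\in k^{D+1}$, let $\n_w\subset S$ be its maximal ideal. For $0\ne G\in S$, let $\ord_wG$ be the largest $a$ such that $G\in\n_w^a$.

\begin{lemm}\label{lem:equation}
Let $y_0,\ldots,y_D$ be linear forms whose only common zero on $V$ is the origin. Let $\rho:V\to\A^{D+1}_k$ be the morphism they define, and put $I_w=(y_0-w_0,\ldots,y_D-w_D)\subset A$. There is a nonzero homogeneous $G\in S$ such that
\begin{equation}\label{eq:order}
 \ord_wG=\sum_{v\in\rho^{-1}(w)}e_v(I_w)\qquad\text{for all }w\in\rho(V).
\end{equation}
\end{lemm}

\begin{proof}
The substitution $Y_i\mapsto y_i$ makes $A$ a finite $S$-module with support $\rho(V)$. Each component of $V$ maps onto an irreducible closed cone of dimension $D$ in $k^{D+1}$. So $\rho(V)$ is the union of the zero sets of pairwise nonproportional irreducible forms $G_1,\ldots,G_r$. Let $a_i$ be the length of the localization of the $S$-module $A$ at the prime $(G_i)$, and put $G=\prod_iG_i^{a_i}$.

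Fix $w\in\rho(V)$ and write $\n=\n_w$. The $S_\n$-module $A_\n$ has dimension $D$, and $A_\n/\n^jA_\n=A/I_w^j$. By \eqref{eq:total} and \eqref{eq:assoc},
\[
 \sum_{v\in\rho^{-1}(w)}e_v(I_w)=e(\n;A_\n)
 =\sum_{i:\,G_i(w)=0}a_i\,e\bigl(\n;S_\n/(G_i)\bigr).
\]
It remains to recall why $e(\n;S_\n/(G_i))$ equals $a=\ord_wG_i$. Multiplication by $G_i$ embeds $S/\n^{j-a}$ in $S/\n^j$ for $j\geqslant a$. Its cokernel $S/(\n^j,G_i)$ therefore has dimension $\binom{j+D}{D+1}-\binom{j-a+D}{D+1}\sim aj^D/D!$.
\end{proof}

\subsection{Polars}
We apply Lemma~\ref{lem:equation} to a projection adapted to the given smooth point.

\begin{prop}\label{prop:polar}
For every smooth point $p$ of $V$, there is $g\in A_{\leqslant\delta-1}$ such that $g(p)\ne0$ and $g\in\m_v^{\mu_v-1}$ for all $v\in V$.
\end{prop}

\begin{proof}
View the tangent space $T_pV$ as a $D$-dimensional vector subspace of $k^{n+1}$. Applying Lemma~\ref{lem:avoid} $D$ times to $V\cup T_pV$, we find linear forms $y_1,\ldots,y_D$ whose common zero set in $V\cup T_pV$ is finite. This set is stable under scalars, so it is the origin. It follows that the $y_i-y_i(p)$ span $\m_p/\m_p^2$, and hence generate $\m_p\Ocal_{V,p}$. It also follows that they have finitely many common zeros on $V$. Choose a linear form $y_0$ whose value at $p$ differs from its values at the other common zeros.

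Let $\rho$ and $G$ be given by Lemma~\ref{lem:equation}. We read \eqref{eq:order} at three kinds of points.
\begin{itemize}
\item At the origin, homogeneity and Lemma~\ref{lem:degree} with $b=1$ give $\deg G=\ord_0G=e_0(I_0)\leqslant\delta$.
\item For any $v\in V$, the inclusion $I_{\rho(v)}\subset\m_v$ and \eqref{eq:lower} give $\ord_{\rho(v)}G\geqslant\mu_v$.
\item The point $p$ is alone in its fiber, and $I_{\rho(p)}$ generates $\m_p\Ocal_{V,p}$. Hence $\ord_{\rho(p)}G=\mu_p=1$.
\end{itemize}
By the last equality, some partial derivative $G'=\partial G/\partial Y_i$ is nonzero at $\rho(p)$. Put $g=G'(y_0,\ldots,y_D)$. Then $g(p)\ne0$ and $g\in A_{\leqslant\delta-1}$. For $v\in V$, the Leibniz rule gives $G'\in\n_{\rho(v)}^{\mu_v-1}$, so $g\in I_{\rho(v)}^{\mu_v-1}\subset\m_v^{\mu_v-1}$.
\end{proof}

\section{A zero-dimensional ideal and the proof of the bound}\label{sec:proof}

We first prove the estimate on the cone, and then return to projective space.

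\subsection{Counting on the cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Lemma~\ref{lem:degree}, applied to $\m_v$ with $b=1$, gives $\mu_v\leqslant\delta$. So both sides of \eqref{eq:cone} vanish if $\delta=1$, and we may assume $\delta\geqslant2$. Consider the two subspaces of $A$
\begin{align*}
 W&=\bigl\{g\in A_{\leqslant\delta-1}:\ g\in\m_v^{\mu_v-1}\text{ for all }v\in V\bigr\},\\
 H&=\operatorname{span}_k\Bigl\{\prod_{c\in E}(T_i-c):\ 0\leqslant i\leqslant n\Bigr\}\subset A_{\leqslant N}.
\end{align*}
By Proposition~\ref{prop:polar}, the common zeros of $W$ lie in $\Sing(V)$, which has dimension at most $D-t$. The common zeros of $H$ form the finite set $V\cap E^{n+1}$. Lemma~\ref{lem:avoid}, with $m=D-i+1$ at the $i$th step, therefore lets us choose
\[
 f_1,\ldots,f_t\in W,\qquad f_{t+1},\ldots,f_D\in H
\]
such that $\dim Z(f_1,\ldots,f_i)\leqslant D-i$ for each $i$. In particular, the ideal $J=(f_1,\ldots,f_D)$ has a finite zero set. For $a,b\geqslant1$, put
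\[
 J_{a,b}=(f_1^a,\ldots,f_t^a,f_{t+1}^b,\ldots,f_D^b).
\]
At each $v\in Z(J)$ the $f_i$ form a system of parameters, so \eqref{eq:powers} gives
\begin{equation}\label{eq:scale}
 e_v(J_{a,b})=a^tb^{D-t}e_v(J).
\end{equation}
We choose $(a,b)$ once to equalize the orders of the generators, and once to equalize their degrees.

Let $v\in V\cap E^{n+1}$ have multiplicity $\mu\geqslant2$. Then $J_{1,\mu-1}\subset\m_v^{\mu-1}$, and in particular $v\in Z(J)$. By \eqref{eq:scale} and \eqref{eq:lower}, $(\mu-1)^{D-t}e_v(J)\geqslant(\mu-1)^D\mu$, that is,
\begin{equation}\label{eq:local}
 e_v(J)\geqslant\mu(\mu-1)^t .
\end{equation}

The generators of $J_{N,\delta-1}$ lie in $A_{\leqslant N(\delta-1)}$. By \eqref{eq:scale} and Lemma~\ref{lem:degree},
\[
 N^t(\delta-1)^{D-t}\sum_{v\in Z(J)}e_v(J)\leqslant\delta N^D(\delta-1)^D,
\]
that is,
\begin{equation}\label{eq:global}
 \sum_{v\in Z(J)}e_v(J)\leqslant\delta(\delta-1)^tN^{D-t}.
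\end{equation}
Points of multiplicity one contribute nothing to \eqref{eq:cone}, so \eqref{eq:local} and \eqref{eq:global} prove the theorem.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main}
We record the routine comparison between a projective scheme and its cone.

\begin{lemm}\label{lem:cone}
Let $K$ be a field with algebraic closure $k$. Let $X\subset\Pj^n_K$ be a nonempty closed subscheme of pure dimension $d\geqslant1$ and degree $\delta$, with homogeneous coordinate ring $R$. Then $V=\Spec(R\otimes_Kk)$ is a cone of pure dimension $d+1$ and degree $\delta$, and
\[
 \dim\Sing(V)\leqslant\dim\Sing(X)+1,\qquad \mu_0(V)=\delta .
\]
If a nonzero vector $v\in K^{n+1}$ represents $x\in X(K)$, then $\mu_v(V)=\mu_x(X)$.
\end{lemm}

\begin{proof}
Put $A=R\otimes_Kk$. The components of $\Spec R$ are the cones over those of $X$, and extension of the ground field preserves pure dimension. Summing the Hilbert function of $R$ gives \eqref{eq:degree} with $D=d+1$. Since $A/\m_0^{j+1}\simeq A_{\leqslant j}$, this also gives $\mu_0(V)=\delta$.

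If $\Spec C$ is the chart $T_i\ne0$ of $X$, then the open set $T_i\ne0$ of $V$ has coordinate ring $(C\otimes_Kk)[T_i,T_i^{-1}]$. So $V$ is smooth above the smooth locus of $X$. Thus $\Sing(V)$ lies in the union of the origin and the cone over $\Sing(X)$, which gives the bound on its dimension.

Finally, choose $i$ with $v_i\ne0$. In this open set, the ideal of $v$ is generated by the ideal $\m_x\subset C$ of $x$ and by $T_i-v_i$. Expanding in powers of $T_i-v_i$ gives
\[
 \dim_kA/\m_v^j=\sum_{l=1}^{j}\dim_KC/\m_x^l\sim\mu_x(X)\,\frac{j^{d+1}}{(d+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the cone of Lemma~\ref{lem:cone} for $K=\F_q$. It satisfies the hypotheses of Theorem~\ref{thm:cone} with $D=d+1$. Take $E=\F_q$. The set $V\cap E^{n+1}$ consists of the origin and of $q-1$ representatives of each point of $X(\F_q)$. By Lemma~\ref{lem:cone}, inequality \eqref{eq:cone} becomes
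\[
 \delta(\delta-1)^t+(q-1)S_t(X;q)\leqslant\delta(\delta-1)^tq^{d-t+1}.
\]
Since $(q^{d-t+1}-1)/(q-1)=\pi_{d-t}(q)$, the theorem follows.
\end{proof}

\begin{rema}
The same proof applies to points of bounded height. Let $X\subset\Pj^n_\Q$ satisfy the hypotheses of Theorem~\ref{thm:main} with $\Q$ in place of $\F_q$. Let $B\geqslant1$ be an integer, and take $E=\{-B,\ldots,B\}$. A point of $X(\Q)$ of naive height at most $B$ has at least two representatives in $E^{n+1}$. The sum of $\mu_x(X)(\mu_x(X)-1)^t$ over these points is therefore at most
\[
 \tfrac12\,\delta(\delta-1)^t\bigl((2B+1)^{d-t+1}-1\bigr).
\]
For a hypersurface with singular locus of dimension $s$ and $t=n-s-1$, this is $\ll_n\delta^{n-s}B^{s+1}$. The corresponding bound in \cite{WenLiu} has $\max\{B,\delta-1\}$ in place of $B$.
\end{rema}

\end{document}
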